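\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{note}{Note}
\newcommand{\li}{\tilde}
\newcommand{\q}{^{[q]}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\aaa}{\mathbf{a}}
\newcommand{\bbb}{\mathbf{b}}
\newcommand{\ccc}{\mathbf{c}}
\newcommand{\lar}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title{Tight closure and linkage classes via Matlis duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Vraciu's theorem that, in a Gorenstein local ring with
test ideal $\tau$, the ideals in the linkage class of an unmixed ideal $I$
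multiply $I:\tau$ into the tight closure of $I$.
\end{abstract}

\section{Introduction}

Tight closure, due to Hochster and Huneke \cite{HH}, is defined by means of the
Frobenius map, while linkage, in the algebraic form given to it by Peskine and
Szpiro \cite{PS}, is an expression of Gorenstein duality. The two were brought
together by Vraciu in \cite{V}. She proved that an unmixed ideal $I$ of a
Gorenstein local ring $(R,\m)$ with test ideal $\tau$ satisfies
$$(\li I)^*(I:\tau)\subset I^*,$$
where $\li I$ is the sum of the ideals linked to $I$ in any number of steps. The
purpose of this paper is to give a simpler proof of this theorem
(Thm.~\ref{main}).

The only earlier proof we know is the original one, which has three stages. The
first constructs the corner powers $I^{<q>}$; a mapping cone argument and an
unmixedness lemma show that they are well defined. The second proves, for
$\m$-primary $I$, that the annihilator of $I^{<q>}/I\q$ is preserved by a direct
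link. This uses the unmixedness of $I\q$, which fails in general. The third
stage therefore replaces a chain of links by a family of chains of $\m$-primary
links, compares them by induction on the length of the chain, and intersects
over the family.

We keep Vraciu's idea of showing that $\li I\q$ kills an obstruction module, but
we do not compare the obstructions of two directly linked ideals. Our module is
the cokernel of the natural map that interchanges Frobenius and Matlis duality,
so it involves no choices. The snake lemma shows that the module attached to $I$
can be computed from any direct link of $I$, without knowing the linking ideal.
Hence it is unchanged by two links, and it is killed by the Frobenius powers of
both the even and the odd links of $I$ (Prop.~\ref{kill}). The argument is the
same in every height, and none of the three stages above is needed. As in
\cite{V}, links by arbitrary Gorenstein ideals of finite projective dimension are
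allowed, $R/I$ need not be Cohen--Macaulay, and $R$ need not be $F$-finite.

The ingredients have precedents. The exact sequence in Lemma~\ref{link} comes
from \cite{PS}, and using it twice is a classical way to obtain invariants of
even linkage. The closest instance is the invariance of maximal Cohen--Macaulay
approximations (\cite{YI}, \cite{MS}; see \cite[Section 4]{Pu}). The proof of
Lemma~\ref{fpd} is the argument that Marley applies to a Koszul complex in
\cite[proof of Thm.~3.12]{Ma}; see also \cite{FH} for the interaction of
Frobenius with duality. Our contribution is the observation that these two
lemmas suffice for Vraciu's theorem.

\section{Preliminaries}

Throughout, $(R,\m)$ is a Gorenstein local ring of dimension $d$ and
characteristic $p>0$, and $q$ ranges over the powers $p^e$, $e\ge0$. Our
definitions are those of \cite{V}.

\begin{definition}
Write $R^0$ for the complement of the union of the minimal primes, and $I\q$ for
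the ideal generated by the $q$th powers of the elements of an ideal $I$. The
{\it tight closure} $I^*$ consists of the $x\in R$ for which some $c\in R^0$
satisfies $cx^q\in I\q$ for all $q$. A {\it test element} is an element
$c\in R^0$ with $cI^*\subset I$ for all $I$. The test elements generate the
{\it test ideal} $\tau$.
\end{definition}

If $x\in I^*$ then $x^q\in(I\q)^*$, so that $cx^q\in I\q$ for every test element
$c$ and every $q$.

\begin{definition}
An ideal is {\it unmixed} if its associated primes all have the same height.
Unmixed ideals $I,J$ of height $g$ are {\it directly linked} by an ideal
$\aaa\subset I\cap J$ of height $g$ if $R/\aaa$ is a Gorenstein ring of finite
projective dimension over $R$, $I=\aaa:J$, and $J=\aaa:I$. The {\it linkage
class} of $I$ consists of the ideals joined to $I$ by a finite chain of direct
links, and $\li I$ is their sum.
\end{definition}

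\begin{note}\label{convention}
We start from the same fact about the test ideal as \cite{V}, where the equality
is quoted from Huneke \cite[Cor.~4.2(2)]{Hu} and the existence of test elements
is tacit:
\begin{quote}
(T) \ $R$ has a test element, and $\bbb^*=\bbb:\tau$ for every ideal $\bbb$
generated by a full system of parameters.
\end{quote}
The words ``with test ideal $\tau$'' are understood to include (T). No generality
is lost. In Note~\ref{last} we recall why (T) holds in every complete $R$ with a
test element, and we check that it holds in any $R$ for which the conclusion of
Thm.~\ref{main} is true.
\end{note}

Let $E=H^d_\m(R)$. Since $R$ is Gorenstein, $E$ is the injective hull of $R/\m$.
Thus $M^\vee:=\Hom_R(M,E)$ is an exact functor of $M$, and an element of $M$ on
which all of $M^\vee$ vanishes is zero. Given a system of parameters
$x_1,\ldots,x_d$, put $\bbb_t=(x_1^t,\ldots,x_d^t)$. Then $E$ is the increasing
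union of the modules $R/\bbb_t$, each embedded in the next by multiplication by
$x_1\cdots x_d$.

\begin{definition}
For fixed $q$, let $R'$ be the ring $R$ regarded as an $R$-algebra through
$r\mapsto r^q$. The {\it Frobenius functor} is $F(M)=R'\otimes_RM$, viewed as a
module over $R'=R$.
\end{definition}

This functor is right exact, $F(R/I)=R/I\q$, and $F(r\phi)=r^qF(\phi)$ for every
homomorphism $\phi$ and every $r\in R$.

\begin{note}\label{cech}
We have $F(E)\cong E$ and $\Tor_j^R(R',E)=0$ for $j>0$ (cf.\
\cite[Lemma 2.2]{Ma}). Indeed, as $R$ is Cohen--Macaulay, the \v Cech complex on
$x_1,\ldots,x_d$ is a flat resolution of $E$. The functor $F$ carries it to the
\v Cech complex on $x_1^q,\ldots,x_d^q$, which again resolves $E$. We identify
$F(E)$ with $E$ in this way.
\end{note}

\section{Frobenius and duality}

In this section $q$ is fixed. We introduce the map that compares $F(M^\vee)$
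with $F(M)^\vee$, and we determine how its cokernel behaves under linkage.

\begin{definition}
For an $R$-module $M$, let
$$\eta_M:F(M^\vee)\lar F(M)^\vee,\qquad r\otimes\phi\longmapsto rF(\phi).$$
For an ideal $I$, let $C_q(I)=\coker\eta_{R/I}$.
\end{definition}

The map $\eta_M$ is $R$-linear and natural in $M$. For $M=R$ it is the identity
of $F(E)$, so it is an isomorphism for free modules of finite rank. If an ideal
$K$ kills $M$, then $K\q$ kills the source and the target of $\eta_M$, hence also
its kernel and cokernel.

\begin{lemma}\label{fpd}
If $M$ is finitely generated and has finite projective dimension, then $\eta_M$
is an isomorphism.
\end{lemma}

\begin{proof}
The dual of a finite free resolution $P_\bullet$ of $M$ is an exact sequence
$$0\lar M^\vee\lar P_0^\vee\lar P_1^\vee\lar\cdots\lar P_n^\vee\lar0$$
in which each $P_i^\vee$ is a finite direct sum of copies of $E$. Break it into
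short exact sequences $0\to Z_i\to P_i^\vee\to Z_{i+1}\to0$, with $Z_0=M^\vee$
and $Z_{n+1}=0$. By Note~\ref{cech} and descending induction on $i$, we have
$\Tor_j^R(R',Z_i)=0$ for all $j>0$. The sequence therefore remains exact after
applying $F$, and
$$F(M^\vee)=\ker\bigl(F(P_0^\vee)\to F(P_1^\vee)\bigr).$$
On the other hand, the right exactness of $F$ gives
$$F(M)^\vee=\ker\bigl(F(P_0)^\vee\to F(P_1)^\vee\bigr).$$
Since $\eta_{P_0}$ and $\eta_{P_1}$ are isomorphisms, so is the induced map
$\eta_M$ between these kernels.
\end{proof}

For an ideal $J$ of height $g$, write $\omega(J)=\Ext^g_R(R/J,R)$. All that we
need about linkage is the following standard sequence, whose first term depends
only on $J$:

\begin{lemma}\label{link}
If $I$ and $J$ are directly linked by $\aaa$, there is an exact sequence
$$0\lar\omega(J)\lar R/\aaa\lar R/I\lar0.$$
\end{lemma}

\begin{proof}
Let $\ccc\subset\aaa$ be generated by a regular sequence of length
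$g=\mathrm{ht}(\aaa)$. Then $\Ext^g_R(N,R)\cong\Hom_R(N,R/\ccc)$ for every module
$N$ killed by $\ccc$ \cite[Lemma 1.2.4]{BH}. Since $R$ and $R/\aaa$ are
Gorenstein, $R/\aaa\cong\omega(\aaa)$ \cite[Thm.~3.3.7]{BH}, and so
$R/\aaa\cong(\ccc:\aaa)/\ccc$. Taking the elements killed by $J$ on both sides,
we get
$$I/\aaa=(\aaa:J)/\aaa\cong(\ccc:J)/\ccc\cong\omega(J).$$
\end{proof}

\begin{proposition}\label{kill}
If $I$ is unmixed, then $\li I\q\,C_q(I)=0$.
\end{proposition}

\begin{proof}
Suppose first that $I$ and $J$ are directly linked by $\aaa$. Lemma~\ref{link}
gives a commutative diagram
$$
\begin{CD}
 @. F((R/I)^\vee) @>>> F((R/\aaa)^\vee) @>>> F(\omega(J)^\vee) @>>> 0\\
@. @VV{\eta_{R/I}}V @VV{\eta_{R/\aaa}}V @VV{\eta_{\omega(J)}}V @.\\
0 @>>> F(R/I)^\vee @>>> F(R/\aaa)^\vee @>>> F(\omega(J))^\vee @.
\end{CD}
$$
whose rows are exact because $F$ is right exact and $(-)^\vee$ is exact. The
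middle vertical map is an isomorphism by Lemma~\ref{fpd}, so the snake lemma
yields
\begin{equation}\label{snake}
C_q(I)\cong\ker\eta_{\omega(J)}.
\end{equation}

Now let $I=I_0,I_1,\ldots,I_n=K$ be a chain of direct links. Both $I_i$ and
$I_{i+2}$ are directly linked to $I_{i+1}$, so (\ref{snake}) gives
$C_q(I_i)\cong C_q(I_{i+2})$. Consequently
$$
C_q(I)\cong
\begin{cases}
\coker\eta_{R/K} & \text{if $n$ is even,}\\
\ker\eta_{\omega(K)} & \text{if $n$ is odd.}
\end{cases}
$$
As $K$ kills $R/K$ and $\omega(K)$, in either case $K\q$ kills $C_q(I)$. Finally,
$\li I\q$ is the sum of the ideals $K\q$.
\end{proof}

\section{Main result}

\begin{theorem}[Vraciu \cite{V}]\label{main}
Let $R$ be a Gorenstein local ring of characteristic $p$ with test ideal $\tau$.
Every unmixed ideal $I$ satisfies
$$(\li I)^*(I:\tau)\subset I^*.$$
\end{theorem}

The plan is to test membership in $I\q$ with maps $R/I\q\to E$. Those of the form
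$F(\phi)$ are controlled by parameter ideals, and Prop.~\ref{kill} reduces all
the others to these.

\begin{proof}
Let $x\in I:\tau$, let $c$ be a test element, and fix $q$.

Any $\phi:R/I\to E$ has its image in some $R/\bbb_t$. As a map
$R/I\to R/\bbb_t$, it is multiplication by an element $y$ with
$yI\subset\bbb_t$. Then $yx\in\bbb_t:\tau=\bbb_t^*$, and hence
$y^q\,cx^q\in\bbb_t\q$. Since $F(\phi)$ factors through the multiplication map
$y^q:R/I\q\to R/\bbb_t\q$, it vanishes on the class of $cx^q$. The maps $F(\phi)$
generate the image of $\eta_{R/I}$, so every map in this image vanishes on
$cx^q$.

Let $w\in\li I\q$. For every $\psi:R/I\q\to E$, the map $w\psi$ lies in the image
of $\eta_{R/I}$ by Prop.~\ref{kill}, and so $\psi(wcx^q)=0$. It follows that
$wcx^q\in I\q$. We have shown that
$$cx^q\,\li I\q\subset I\q\qquad\text{for all }q.$$

Given $u\in(\li I)^*$, choose $c'\in R^0$ with $c'u^q\in\li I\q$ for all $q$.
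Then $cc'(ux)^q\in I\q$ for all $q$, that is, $ux\in I^*$.
\end{proof}

This completes the proof, and nothing below is used in it. As an application we
identify $C_q(I)$ in the language of \cite{V}, where the containment in the next
statement is proved for $\m$-primary ideals:

\begin{corollary}
Let $I$ and $J$ be directly linked by $\aaa$, and let $I^{<q>}=\aaa\q:J\q$ be the
corner power of $I$. Then $C_q(I)\cong(I^{<q>}/I\q)^\vee$. In particular,
$\li I\q I^{<q>}\subset I\q$.
\end{corollary}

\begin{proof}
Generators $f_1,\ldots,f_n$ of $J$ define an injection
$f:R/I\to N=(R/\aaa)^n$, and $\ker F(f)=I^{<q>}/I\q$. By naturality,
$\eta_{R/I}\circ F(f^\vee)=F(f)^\vee\circ\eta_N$. Here $F(f^\vee)$ is surjective,
and $\eta_N$ is bijective by Lemma~\ref{fpd}. Thus $\eta_{R/I}$ and $F(f)^\vee$
have the same cokernel, namely $(\ker F(f))^\vee$. A module and its dual have the
same annihilator, so the containment follows from Prop.~\ref{kill}.
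\end{proof}

\begin{note}\label{last}
We justify the two claims made in Note~\ref{convention}. Here $R$ is any
Gorenstein local ring of characteristic $p$. If $d=0$, then $R^0$ consists of
units, every ideal is tightly closed (take $q=1$ in the definition), and (T) is
trivial. Let $d>0$, choose any system of parameters, and put
$$Z=\bigcup_t\,\bbb_t^*/\bbb_t\subset E,\qquad T=\Ann_{\hat R}Z.$$

a). {\it If $R$ has a test element and $T$ is extended from $R$, then
$\bbb_1^*=\bbb_1:\tau$. In particular, {\rm (T)} holds if $R$ is complete and has
a test element.}

Clearly $\tau Z=0$. Conversely, let $a\in\Ann_RZ$, and let $x\in I^*$ for an
arbitrary ideal $I$. Every map $R/I\to E$ factors through some $R/\bbb_t$, so it
sends $x$ into $Z$ and $ax$ to $0$. Hence $ax\in I$. Thus the elements of
$R^0\cap\Ann_RZ$ are test elements, and prime avoidance gives $\Ann_RZ=\tau$.
Since $T$ is extended, $T=\tau\hat R$, and Matlis duality gives $Z=0:_E\tau$. So
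if $y\in\bbb_1:\tau$, then $(x_1\cdots x_d)^{t-1}y\in\bbb_t^*$ for some $t$. For
a test element $c$ and all $q$ we obtain
$cy^q\in\bbb_{tq}:(x_1\cdots x_d)^{(t-1)q}=\bbb_1\q$, whence $y\in\bbb_1^*$.

b). {\it If the containment in Thm.~\ref{main} holds for all unmixed ideals of
$R$, then {\rm (T)} holds.}

The ideals $(x_1^i,x_2,\ldots,x_d)$ and $(x_1^j,x_2,\ldots,x_d)$ are directly
linked by $(x_1^{i+j},x_2,\ldots,x_d)$. Changing one exponent at a time in this
way, we see that $\bbb_1$ is in the linkage class of $\bbb_t$. Therefore
\begin{equation}\label{nec}
\bbb_1(\bbb_t:\tau)\subset\bbb_t^*\qquad\text{for all }t.
\end{equation}
If there were no test element, then $\tau=0$ and $x_1\in\bbb_2^*$. Some
$c\in R^0$ would then lie in $\bbb_{2q}:x_1^q\subset\m^q$ for all $q$,
contradicting Krull's intersection theorem. So $R$ has a test element.

Next, (\ref{nec}) gives $\bbb_1(0:_E\tau)\subset Z$. Hence
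$\bbb_1T\subset\Ann_{\hat R}(0:_E\tau)=\tau\hat R$, and
$$\tau\hat R\subset T\subset(\tau:\bbb_1)\hat R.$$
The module $(\tau:\bbb_1)/\tau$ has finite length, so completion changes neither
it nor its submodules. Thus $T$ is extended from $R$, and a) applies.
\end{note}

\end{document}
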